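\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{koro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\heading}[1]{\refstepcounter{section}\bigskip\bigskip
\centerline{\large\bf \thesection. #1}\nopagebreak\bigskip}

\begin{document}

\begin{center}
{\Large\bf Balls Minimize the Third Virial Coefficient}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\bf Abstract.}
It is proved that the third virial coefficient of a freely rotating hard convex body $K$ in $\RR^3$ is at least $10\,V(K)^2$, with equality only for balls. In other words, among convex bodies of given volume, balls uniquely minimize the kinematic measure of pairwise intersecting triples of congruent copies. The planar analogue is obtained for arbitrary mixtures, and the lower bound proposed by Kihara and Miyoshi is confirmed when two of the three bodies are balls.
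\end{quote}

\heading{Introduction}

Kinematic formulas have connected convex geometry with statistical mechanics since about 1950, when Isihara \bcite{Isihara} and Hadwiger \bcite{Hadwiger} computed the first correction to the ideal gas law for convex molecules (see the surveys \bcite{BN, Kihara}). Let $K$ be a convex body in $\RR^n$, by which we mean a compact convex set with non-empty interior. At density $\varrho$, the pressure of a gas of freely rotating hard copies of $K$ is proportional to $\varrho+B_2(K)\varrho^2+B_3(K)\varrho^3+\cdots$. The \emph{virial coefficients} $B_2$ and $B_3$ have a purely geometric meaning. Equip the group of rigid motions with the product of Lebesgue measure and the Haar probability measure on $\mathrm{SO}(n)$. Then $2B_2(K)$ is the measure of all motions $g$ such that $gK$ meets $K$, and $B_3(K)=B_3(K,K,K)$, where
\[
B_3(K_1,K_2,K_3)=\frac13\iint \mathbf{1}\{K_1,\ gK_2,\ g'K_3 \text{ intersect pairwise}\}\,dg\,dg'.
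\]

Let $n=3$ and write $V$, $S$, and $M$ for volume, surface area, and the integral of mean curvature. The formula of Isihara and Hadwiger, together with Minkowski's inequalities, gives
\[
B_2(K)=V(K)+\frac{S(K)M(K)}{4\pi}\geq 4\,V(K),
\]
with equality only for balls. No such formula is available for the third coefficient, which has been studied mainly by numerical methods (see, e.g., \bcite{BN, Wertheim1, Wertheim2}). For a ball, $B_3=10\,V^2$. The following lower estimate was proposed in 1975 by Kihara and Miyoshi (see also \bcite{BN}). It is exact for any three balls, and its right hand side is also the value predicted by Rosenfeld's fundamental measure theory \bcite{Rosenfeld}.

\medskip

\noindent{\bf Conjecture} (Kihara and Miyoshi \bcite{KM}) \emph{For convex bodies $K_1,K_2,K_3\subseteq\RR^3$,
\begin{align}
3B_3(K_1,K_2,K_3)\geq{}& \sum_{i<j}V(K_i)V(K_j)+\frac1{4\pi}\sum_{(i,j,k)}V(K_i)S(K_j)M(K_k)\nonumber\\
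&+\frac{1}{4\pi}S(K_1)S(K_2)S(K_3),\label{KM}
\end{align}
where the second sum extends over all permutations of $(1,2,3)$.}

\medskip

By the isoperimetric inequalities, (\ref{KM}) would imply that balls minimize $B_3$ among convex bodies of given volume. To the best of our knowledge, even this consequence has remained unproved. What integral geometry provides is the measure of the triples with a \emph{common} point. It equals the right hand side of (\ref{KM}) with the last coefficient $1/(4\pi)$ lowered to $\pi/64$, and therefore yields only
\[
B_3(K)\geq\Big(7+\frac{3\pi^2}{16}\Big)V(K)^2=8.85\ldots\, V(K)^2.
\]
The remaining triples form a ring around a hole, and the kinematic formula does not count them. Our main result solves the extremal problem.

\begin{satz}\label{main}
If $K\subseteq\RR^3$ is a convex body, then
\[
B_3(K)\geq 10\,V(K)^2,
\]
with equality if and only if $K$ is a Euclidean ball.
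\end{satz}

One ingredient of the proof is the following case of the conjecture, which describes a convex particle of arbitrary shape and size in a solvent of hard spheres.

\begin{satz}\label{twoballs}
If $K_1,K_2\subseteq\RR^3$ are balls, then (\ref{KM}) holds for every convex body $K_3$, with equality if and only if $K_3$ is a ball.
\end{satz}

In the plane, where $B_3=(\frac{16}{3}-\frac{4\sqrt3}{\pi})A^2$ for a disc of area $A$, we can treat three different bodies.

\begin{satz}\label{plane}
If $K_1,K_2,K_3\subseteq\RR^2$ are convex bodies and $D_1,D_2,D_3$ are discs of the same respective areas, then
\[
B_3(K_1,K_2,K_3)\geq B_3(D_1,D_2,D_3),
\]
with equality if and only if all three bodies are discs.
\end{satz}

We replace the bodies by balls one at a time. The translates of one body which meet the other two form a Wulff shape, and in Section 3 we bound its volume from below by mixed volumes, which can be averaged over rotations. In the plane this bound is essentially Matheron's inequality for inner parallel bodies \bcite{Matheron}. That inequality fails in space (see \bcite{HCS}), and we use instead an elementary convex counterpart of Demailly's holomorphic Morse inequalities \bcite{Demailly}. It has an error term, which vanishes in the situation of Theorem \ref{twoballs}.

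To control the error in the proof of Theorem \ref{main}, we pass to minimizers, in the spirit of the class reduction arguments of Schneider \bcite{Schneider87} and Lutwak \bcite{Lutwak90}. In Section 5 we show that their radii of curvature are bounded from below. The bound improves if multiples of the surface area and the mean width are added to the functional. In Section 6 we find that the gain from two of the three replacements pays both for these additional terms and for the remaining error.

\heading{Background material}

This section fixes our notation and lists the facts about mixed volumes, Wulff shapes, and kinematic formulas that are used later. All of them can be found in the books by Schneider \bcite{Schneider} and by Schneider and Weil \bcite{SW}. Throughout, $n\in\{2,3\}$.

Let $\BB$ be the unit ball of $\RR^n$, $\kappa_n$ its volume, and $h_K$ the support function of $K$. We extend functions $\psi$ on $\Sph^{n-1}$ to $\RR^n$ homogeneously of degree one and write $D^2\psi(u)$ for the restriction of the Hessian to $u^\perp$. A body $K$ is of class $C^\infty_+$ if $h_K$ is smooth and $D^2h_K$ is positive definite. For $n=3$, the eigenvalues $\lambda_1\leq\lambda_2$ of $D^2h_K$ are the principal radii of curvature. We call $\beta\BB$ a \emph{summand} of $K$ if $K=K'+\beta\BB$ for a compact convex set $K'$.

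We denote by $v(K_1,\dots,K_n)$ the mixed volume divided by $\kappa_n$ and put
\[
\nu_j(K)=v(K[j],\BB[n-j]),\qquad 0\leq j\leq n.
\]
Thus $\nu_j(r\BB)=r^j$. In $\RR^3$, we have $\nu_1=M/4\pi$, $\nu_2=S/4\pi$, and Minkowski's quadratic inequalities read
\begin{equation}\label{mink}
\nu_1(K)^2\geq\nu_2(K),\qquad \nu_2(K)^2\geq\nu_1(K)\nu_3(K).
\end{equation}
Equality holds in the first one only for balls. The same is true for Urysohn's inequality $\nu_1(K)^n\geq\nu_n(K)$. In particular, $\nu_3(K)=1$ implies $\nu_1(K),\nu_2(K)\geq1$.

For $K\subseteq\RR^3$, let $s_j(K)=S_j(K,\cdot)/4\pi$ be the normalized area measures. They depend weakly continuously on $K$, the measure $s_0$ is the uniform probability measure, and
\[
v(L,K[j],\BB[2-j])=\int h_L\,ds_j(K),\qquad 0\leq j\leq 2.
\]
By Aleksandrov's theorem, $\lambda_1$ and $\lambda_2$ exist almost everywhere for every convex body. The absolutely continuous parts of $s_1(K)$ and $s_2(K)$ have the densities $(\lambda_1+\lambda_2)/2$ and $\lambda_1\lambda_2$ with respect to $s_0$. We also need the rotation mean formulas
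\begin{align}
\int_{\mathrm{SO}(n)}\nu_n(K+\vartheta L)\,d\vartheta&=\sum_{j=0}^n\binom nj\nu_{n-j}(K)\nu_j(L),\label{rot}\\
\int_{\mathrm{SO}(3)}s_2(\vartheta K+L)\,d\vartheta&=s_2(L)+2\nu_1(K)s_1(L)+\nu_2(K)s_0.\label{rotloc}
\end{align}

The \emph{Wulff shape} of a positive continuous function $\psi$ on $\Sph^{n-1}$ is the convex body
\[
[\psi]=\{x\in\RR^n: x\cdot u\leq\psi(u)\text{ for all }u\in\Sph^{n-1}\}.
\]
It depends continuously on $\psi$, and $h_{[\psi]}\leq\psi$ with equality almost everywhere with respect to the surface area measure of $[\psi]$. If $o\in\operatorname{int}L\subseteq\RR^3$ and $f$ is continuous, then Aleksandrov's variational lemma states that
\begin{equation}\label{alek}
\nu_3([h_L+tf])=\nu_3(L)+3t\int f\,ds_2(L)+o(t).
\end{equation}

We work with the normalized coefficient $T=3B_3/\kappa_n^2$, which is symmetric, continuous, and jointly homogeneous of degree $2n$. For convex bodies $K_1,K_2$, consider the pairs
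\[
F=-\vartheta_1K_1,\qquad G=z-\vartheta_2K_2,\qquad \vartheta_1,\vartheta_2\in\mathrm{SO}(n),\ z\in\RR^n,
\]
and, for a function $f$ of the pair, put
\[
\av{f}=\frac1{\kappa_n}\iiint_{F\cap G\neq\emptyset}f(F,G)\,dz\,d\vartheta_1\,d\vartheta_2.
\]
We always abbreviate
\[
Z=F\cap G\qquad\text{and}\qquad W(L)=(F+L)\cap(G+L).
\]
Note that $W(L)\supseteq Z+L$. Since $x-F$ and $x-G$ both meet $L$ precisely if $x\in W(L)$,
\begin{equation}\label{TW}
T(K_1,K_2,L)=\av{\nu_n(W(L))}=\Big\langle\int_{\mathrm{SO}(n)}\nu_n(W(\vartheta L))\,d\vartheta\Big\rangle.
\end{equation}
After translations we may assume that $o\in Z$ and $o\in\operatorname{int}L$, and then $W(L)=[h_L+\min\{h_F,h_G\}]$. Finally, for $n=3$ and $\omega=3\pi^2/16=1.8505\ldots$, the principal kinematic formula gives
\begin{equation}\label{kin}
\begin{aligned}
\av{\nu_3(Z)}&=\nu_3(K_1)\nu_3(K_2),\\
\av{\nu_2(Z)}&=\nu_2(K_1)\nu_3(K_2)+\nu_3(K_1)\nu_2(K_2),\\
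\av{\nu_1(Z)}&=\nu_1(K_1)\nu_3(K_2)+\nu_3(K_1)\nu_1(K_2)+\omega\,\nu_2(K_1)\nu_2(K_2),\\
\av{1}&=\nu_3(K_1)+3\nu_2(K_1)\nu_1(K_2)+3\nu_1(K_1)\nu_2(K_2)+\nu_3(K_2).
\end{aligned}
\end{equation}

\heading{Auxiliary results}

Here we compare the rotation average of the volume of $W(L)$ with the volume of $W(r\BB)$. The starting point is a Morse inequality for Wulff shapes.

\begin{lem}\label{morse}
Let $\psi\in C^\infty(\Sph^{n-1})$ be positive and let $\Omega$ be the set where $D^2\psi$ has at most one negative eigenvalue. Then
\[
V([\psi])\geq\frac1n\int_\Omega\psi\,\det D^2\psi\,du.
\]
\end{lem}

\begin{proof}
Since $\nabla\psi(u)\cdot u=\psi(u)>0$, the map $\xi=\nabla\psi/|\nabla\psi|$ of $\Sph^{n-1}$ into itself is smooth. Its Jacobian is $\psi\det D^2\psi/|\nabla\psi|^n$. Let $e$ be a regular value of $\xi$ and let $f$ be the restriction of $\psi$ to the hyperplane $\{y:y\cdot e=1\}$. The function $f$ is proper, and its minimum $t_0$ is the value of the radial function of $[\psi]$ at $e$. Its critical points are the finitely many points $u/(u\cdot e)$ with $\xi(u)=e$. At such a point $f$ has the value $|\nabla\psi(u)|$, and its Hessian is non-degenerate with the same index as $D^2\psi(u)$.

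For a regular value $t>0$ of $f$, let $N_i(t)$ be the number of critical points of index $i$ with value greater than $t$. As the level rises, each local minimum adds a component to the sublevel set, each point of index one lowers the number of components by at most one, and the other critical points do not change it (see \bcite{Milnor}). High sublevel sets are connected. Hence $N_0(t)-N_1(t)$ is at most $1$ for $t<t_0$ and at most $0$ for $t>t_0$. It follows that
\[
\sum_{u\in\Omega,\ \xi(u)=e}\operatorname{sgn}(\det D^2\psi(u))\,|\nabla\psi(u)|^n=\int_0^\infty nt^{n-1}(N_0(t)-N_1(t))\,dt\leq t_0^n.
\]
Integration over $e$, using Sard's theorem and the area formula, completes the proof.
\end{proof}

For $n=2$, the set $\Omega$ is the whole circle. For $n=3$, we have to estimate the contribution of the set where $D^2\psi$ is negative definite, and for this we introduce two classes of convex bodies in $\RR^3$. Let $\rho,\beta,\gamma\geq0$.
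\begin{itemize}
\item $\mathcal A(\rho)$ consists of the bodies which, for every $\rho'<\rho$, are limits of $C^\infty_+$ bodies with $\lambda_2\geq\rho'$ everywhere.
\item $\mathcal C(\beta,\gamma)$ consists of the bodies which are limits of $C^\infty_+$ bodies with $\lambda_1\geq\beta$ and $(\lambda_1-\beta)(\lambda_2-\beta)\geq\gamma^2$ everywhere.
\end{itemize}
Every body with summand $\beta\BB$ belongs to $\mathcal C(\beta,0)$, and $s_1(X)\geq\frac\rho2s_0$ for $X\in\mathcal A(\rho)$.

\begin{lem}\label{rim}
Let $F,G\subseteq\RR^3$ be intersecting convex bodies with summands $\beta_1\BB$ and $\beta_2\BB$, respectively. Let $r>0$ and $0<\rho\leq r+\min\{\beta_1,\beta_2\}$. Suppose that at each point of $\partial(F+r\BB)\cap\partial(G+r\BB)$ the outer unit normals $u$ of $F+r\BB$ and $v$ of $G+r\BB$ satisfy
\begin{equation}\label{rimcond}
|\alpha_1u+\alpha_2v|\geq\rho\Big(\frac{\alpha_1}{r+\beta_1}+\frac{\alpha_2}{r+\beta_2}\Big)\qquad\text{for all }\alpha_1,\alpha_2\geq0.
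\end{equation}
Then $W(r\BB)\in\mathcal A(\rho)$.
\end{lem}

\begin{proof}
Write $F=F'+\beta_1\BB$ and $G=G'+\beta_2\BB$. For small $\delta>0$, choose $C^\infty_+$ bodies $F_\delta\supseteq F'$ and $G_\delta\supseteq G'$ which converge to $F'$ and $G'$ as $\delta\to0$. Also choose a smooth even convex function $\chi$ with $\chi(t)=|t|$ for $|t|\geq\delta$. Put
\[
f_1=\operatorname{dist}(\cdot,F_\delta)-\beta_1,\quad f_2=\operatorname{dist}(\cdot,G_\delta)-\beta_2,\quad f=\tfrac12\big(f_1+f_2+\chi(f_1-f_2)\big).
\]
Then $f$ is convex, $0\leq f-\max\{f_1,f_2\}\leq\delta$, and the bodies $X_\delta=\{f\leq r\}$ converge to $W(r\BB)$.

Near a boundary point with $|f_1-f_2|>\delta$, the body $X_\delta$ coincides with $F_\delta+(r+\beta_1)\BB$ or $G_\delta+(r+\beta_2)\BB$, so that both radii of curvature are at least $\rho$. At any other boundary point, both $f_i$ have values in $[r-2\delta,r]$ and are smooth. There $\nabla f=\alpha_1\nabla f_1+\alpha_2\nabla f_2\neq o$ with $\alpha_i\geq0$ and $\alpha_1+\alpha_2=1$. The Hessian of $f$ dominates $\alpha_1\nabla^2f_1+\alpha_2\nabla^2f_2$, which is positive definite on the tangent plane. Hence $X_\delta$ is of class $C^\infty_+$. The two forms agree on a unit vector $w$ orthogonal to $\nabla f_1$ and $\nabla f_2$. The Hessian of the distance from a convex set is at most the reciprocal of that distance, so the normal curvature in direction $w$ is at most
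\[
\frac1{|\alpha_1\nabla f_1+\alpha_2\nabla f_2|}\Big(\frac{\alpha_1}{r+\beta_1-2\delta}+\frac{\alpha_2}{r+\beta_2-2\delta}\Big).
\]
As $\delta\to0$, such points accumulate only on $\partial(F+r\BB)\cap\partial(G+r\BB)$, and $\nabla f_1,\nabla f_2$ tend to the normals there. By (\ref{rimcond}) and compactness, the last expression is at most $1/\rho'$ for any given $0<\rho'<\rho$ once $\delta$ is small.
\end{proof}

We can now state the basic comparison. For $r>0$, let
\[
m_j(L)=\sum_{i=0}^j\binom ji(-r)^{j-i}\nu_i(L)
\]
be the value at $t=-r$ of the Steiner polynomial $\nu_j(L+t\BB)$. We write $x_+=\max\{x,0\}$.

\begin{prop}\label{comp}
Let $F,G\subseteq\RR^3$ be intersecting convex bodies, suppose that $X=W(r\BB)\in\mathcal A(\rho)$, and let $L\in\mathcal C(\beta,\gamma)$. Put
\begin{equation}\label{eta}
\eta=\Big(\sqrt{(r-\beta)_+(r-\beta-\rho)_+}-\gamma\Big)_+^2.
\end{equation}
Then
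\begin{align*}
\int_{\mathrm{SO}(3)}\nu_3(W(\vartheta L))\,d\vartheta\geq{}&\nu_3(X)+3\nu_2(X)m_1(L)+3\nu_1(X)m_2(L)+m_3(L)\\
&-\eta\,\big(\nu_1(X)+m_1(L)\big).
\end{align*}
\end{prop}

\begin{proof}
Assume that $o\in Z$ and $o\in\operatorname{int}L$. Since $r\leq h_X\leq\min\{h_F,h_G\}+r$, the function $\psi=h_X+h_{\vartheta L}-r$ is positive and
\begin{equation}\label{incl}
[\psi]\subseteq W(\vartheta L).
\end{equation}
It suffices to prove the stated bound for the average of $\nu_3([\psi])$. By continuity, we may suppose that $X$ and $L$ are of class $C^\infty_+$, that $\lambda_2\geq\rho$ for $X$, and that $L$ satisfies the inequalities defining $\mathcal C(\beta,\gamma)$.

Consider a point at which $D^2\psi$ is negative definite. For a suitable unit vector $w$,
\[
(D^2h_{\vartheta L}-\beta\,\mathrm{Id})+(-D^2\psi)=(r-\beta)\mathrm{Id}-D^2h_X\leq(r-\beta)\mathrm{Id}-\rho\,w\otimes w.
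\]
On positive semi-definite $2\times2$ matrices, $\sqrt{\det}$ is monotone and superadditive. Hence $\det D^2\psi\leq\eta$ at this point. Lemma \ref{morse} now gives
\[
\nu_3([\psi])\geq\int\psi\det D^2\psi\,ds_0-\eta\int\psi\,ds_0.
\]
The second integral equals $\nu_1(X)+m_1(L)$. The first is the value at $t=-r$ of the polynomial $\nu_3(X+\vartheta(L+t\BB))$, whose average is given by (\ref{rot}).
\end{proof}

For bodies with the volume of $\BB$, we use Proposition \ref{comp} in the following form.

\begin{koro}\label{step}
Suppose that $X=W(\BB)\in\mathcal A(\rho)$ for all intersecting pairs $F,G$ associated with $K_1,K_2\subseteq\RR^3$. Let $L\in\mathcal C(\beta,\gamma)$ satisfy $\nu_1(L)=1+a$, $\nu_2(L)=1+b$, and $\nu_3(L)=1$. Define $\eta$ by (\ref{eta}) with $r=1$ and put $\Delta=\nu_1(X)-\nu_1(Z)-1\geq0$. Then
\begin{align*}
T(K_1,K_2,L)\geq{}& T(K_1,K_2,\BB)+3a\av{\nu_2(Z)}+3b\av{\nu_1(Z)}\\
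&+3\Big(b-a+\frac{\rho a}2\Big)\av{\Delta}-\eta\av{\nu_1(X)+a}.
\end{align*}
\end{koro}

\begin{proof}
We have $m_1=a$, $m_2=b-2a$, and $m_3=3a-3b$, so that
\begin{equation}\label{gain}
3\nu_2(X)m_1+3\nu_1(X)m_2+m_3=3a\big(\nu_2(X)-2\nu_1(X)+1\big)+3b\big(\nu_1(X)-1\big).
\end{equation}
The body $Y=Z+\BB$ is contained in $X$ and satisfies $s_1(Y)\geq s_0$. Therefore,
\[
\nu_2(X)-\nu_2(Y)=\int(h_X-h_Y)\,d\big(s_1(X)+s_1(Y)\big)\geq\Big(1+\frac\rho2\Big)\Delta.
\]
Since $\nu_2(Y)=\nu_2(Z)+2\nu_1(Z)+1$, we obtain $\nu_2(X)-2\nu_1(X)+1\geq\nu_2(Z)-(1-\frac\rho2)\Delta$. As $a\geq0$, the claim follows from (\ref{gain}), Proposition \ref{comp}, and (\ref{TW}).
\end{proof}

\heading{Planar bodies and pairs of balls}

We next treat the two situations in which no error term occurs, beginning with the plane.

\begin{proof}[Proof of Theorem \ref{plane}]
Let $L=K_3$, $r=\nu_2(L)^{1/2}$, and $X=W(r\BB)$. The inclusion (\ref{incl}) holds as before. By Lemma \ref{morse}, approximation, and (\ref{rot}),
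\begin{align*}
\int_{\mathrm{SO}(2)}\nu_2(W(\vartheta L))\,d\vartheta&\geq\nu_2(X)+2\nu_1(X)m_1(L)+m_2(L)\\
&=\nu_2(X)+2(\nu_1(X)-r)(\nu_1(L)-r).
\end{align*}
Since $X\supseteq Z+r\BB$ and $\nu_1(L)\geq r$, it follows from (\ref{TW}) that
\[
T(K_1,K_2,K_3)\geq T(K_1,K_2,D_3)+2\av{\nu_1(Z)}(\nu_1(K_3)-r).
\]
The last term is positive unless $K_3$ is a disc. By the symmetry of $T$, the same argument applies in turn to $K_2$ and $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoballs}]
Let $r_1,r_2$ be the radii of $K_1,K_2$. For $r>0$, put $R_i=r+r_i$, $X=W(r\BB)$, and $Q(r)=T(K_1,K_2,r\BB)=\av{\nu_3(X)}$. We first compute $Q$ and estimate $\av{\nu_1(X)}$.

Center $F$ at $o$ and $G$ at $z$, where $|z|\leq r_1+r_2$. A given point of $\partial(F+r\BB)$ belongs to $X$ precisely if $z$ lies in the intersection of two balls of radii $r_1+r_2$ and $R_2$ whose centers have distance $R_1$. This intersection has volume $\kappa_3w_1$, where
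\[
w_1=r_2^3+\frac{3rr_1r_2^2}{R_1}.
\]
Define $w_2$ by exchanging the indices. Then $Q'(r)=3\av{\nu_2(X)}=3(R_1^2w_1+R_2^2w_2)$ and $Q(0)=r_1^3r_2^3$. Hence $Q(r)=c_0+c_1r+c_2r^2+c_3r^3$ with
\[
c_0=r_1^3r_2^3,\quad c_1=3r_1^2r_2^2(r_1+r_2),\quad c_2=3r_1r_2(r_1^2+r_2^2)+9r_1^2r_2^2,\quad c_3=(r_1+r_2)^3.
\]
In this notation, (\ref{KM}) states that, for $L=K_3$,
\begin{equation}\label{KM2}
T(K_1,K_2,L)\geq c_0+c_1\nu_1(L)+c_2\nu_2(L)+c_3\nu_3(L).
\end{equation}

If the two spheres bounding $X$ meet in a circle of radius $\ell$, and $\theta$ is the angle between their normals, then this edge contributes $\ell\theta/4$ to $\nu_1(X)$. We have $|z|^2=R_1^2+R_2^2-2R_1R_2\cos\theta$ and $\ell|z|=R_1R_2\sin\theta$. The angle $\theta$ ranges over $[0,\theta_0]$, where $R_1R_2(1-\cos\theta_0)=2r_1r_2$. Using $\theta<2\tan(\theta/2)$, we obtain
\begin{align}
\av{\nu_1(X)}&=R_1w_1+R_2w_2+\frac34R_1^2R_2^2\int_0^{\theta_0}\theta\sin^2\theta\,d\theta\nonumber\\
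&<R_1w_1+R_2w_2+3r_1^2r_2^2=\frac{Q''(r)}6=\frac{c_2}3+c_3r.\label{meanlens}
\end{align}

Next, let $x$ be a point of the edge and $\alpha_1,\alpha_2\geq0$. The two normals at $x$ satisfy $\alpha_1u+\alpha_2v=(\alpha_1/R_1+\alpha_2/R_2)(x-y)$ for some $y$ in the segment $[o,z]$. This segment is contained in $F\cup G$, so $|x-y|\geq r$. By Lemma \ref{rim} with $\beta_i=r_i$, we have $X\in\mathcal A(r)$. Thus Proposition \ref{comp} holds with $\eta=0$ for every $L$.

Choose $r=\nu_1(L)$ and put $\varepsilon=r^2-\nu_2(L)$. Then $m_1=0$, $m_2=-\varepsilon$, and $m_3=\nu_3(L)-r^3+3r\varepsilon$. Since $\av1=c_3$,
\begin{align*}
T(K_1,K_2,L)&\geq Q(r)-3\varepsilon\av{\nu_1(X)}+c_3m_3\\
&=c_0+c_1\nu_1(L)+c_2\nu_2(L)+c_3\nu_3(L)+\varepsilon\big(c_2+3c_3r-3\av{\nu_1(X)}\big).
\end{align*}
By (\ref{mink}) and (\ref{meanlens}), the last term is positive unless $L$ is a ball. For balls, (\ref{KM2}) is an equality by the formula for $Q$.
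\end{proof}

\heading{Curvature of minimizers}

From now on, $n=3$. By (\ref{KM2}) and its equality case, $T(\BB,\BB,\BB)=30$. The purpose of this section is to show that the solutions of two minimization problems belong to classes $\mathcal C(\beta,\gamma)$ with explicit parameters. Their first variations involve the measure
\[
\mu=\mu(K_1,K_2;L)=\av{s_2(W(L))},
\]
which, by dominated convergence, depends weakly continuously on $K_1$ and $K_2$.

\begin{lem}\label{var}
Let $o\in\operatorname{int}L$, $f\in C(\Sph^2)$, and $L_t=[h_L+tf]$. As $t\downarrow0$,
\begin{gather*}
\nu_1(L_t)\leq\nu_1(L)+t\int f\,ds_0,\qquad \nu_2(L_t)\leq\nu_2(L)+2t\int f\,ds_1(L)+o(t),\\
T(K_1,K_2,L_t)\leq T(K_1,K_2,L)+3t\int f\,d\mu+O(t^2).
\end{gather*}
The last error term is uniform for $K_1,K_2$ of bounded diameter.
\end{lem}

\begin{proof}
The first inequality follows from $h_{L_t}\leq h_L+tf$. Applying this bound twice gives
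\[
\nu_2(L_t)\leq v(L,L_t,\BB)+t\int f\,ds_1(L_t)\leq\nu_2(L)+t\int f\,d\big(s_1(L)+s_1(L_t)\big),
\]
which proves the second. Finally, let $W=W(L)$. Then $h_{W(L_t)}\leq h_L+\min\{h_F,h_G\}+tf$, and the right hand side equals $h_W+tf$ almost everywhere with respect to $s_2(W)$. By Minkowski's first inequality,
\[
\nu_3(W(L_t))\leq\frac{v(W(L_t),W,W)^3}{\nu_3(W)^2}\leq\nu_3(W)\Big(1+\frac t{\nu_3(W)}\int f\,ds_2(W)\Big)^3.
\]
Since $\nu_3(W)\geq\nu_3(L)$, the third inequality follows from (\ref{TW}).
\end{proof}

\begin{lem}\label{lower}
Suppose that $\nu_3(K)=1$ and that $\beta\BB$ is a summand of both $K$ and $L$, where $\beta\geq0$. Then
\[
\mu(K,K;L)\geq2q(\beta)\big(s_2(L)+2s_1(L)+s_0\big),\qquad q(\beta)=1+\frac32\beta-\frac12\beta^3.
\]
\end{lem}

\begin{proof}
The sets $\partial(F+L)\cap\operatorname{int}(G+L)$ and $\partial(G+L)\cap\operatorname{int}(F+L)$ are disjoint parts of $\partial W(L)$, and by symmetry they contribute equally to $\mu$. Fix $F$ and $x\in\partial(F+L)$. The bodies $F$ and $x-L$ have a common point. Hence they contain balls of radius $\beta$ whose centers $y,y'$ satisfy $|y-y'|\leq2\beta$. If $y$ and $y'$ lie in the interior of $N=G+\beta\BB$, then $G$ meets $F$ and $x\in\operatorname{int}(G+L)$.

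For fixed $\vartheta_2$, this happens for a set of $z$ of volume $V(N\cap(N+y-y'))$. That volume is at least $V(N)$ minus $2\beta$ times the area of the projection of $N$ along $y-y'$. By Cauchy's projection formula, its average over $\vartheta_2$, divided by $\kappa_3$, is at least
\[
\nu_3(K+\beta\BB)-\frac32\beta\,\nu_2(K+\beta\BB)=1+\frac32\beta\,\nu_2(K)-\frac12\beta^3\geq q(\beta).
\]
By Fubini's theorem, $\mu\geq2q(\beta)\int s_2(F+L)\,d\vartheta_1$. It remains to apply (\ref{rotloc}).
\end{proof}

\begin{lem}\label{reg}
If $s_2(L)\geq2\beta s_1(L)+cs_0$ with $\beta,c>0$, then $\beta\BB$ is a summand of $L$ and $L\in\mathcal C(\beta,\sqrt{\beta^2+c}\,)$.
\end{lem}

\begin{proof}
Comparing absolutely continuous parts, we find $\lambda_1\lambda_2\geq\beta(\lambda_1+\lambda_2)+c$ almost everywhere. Since $\lambda_i\geq0$, this implies $\lambda_1>\beta$ and $(\lambda_1-\beta)(\lambda_2-\beta)\geq\beta^2+c$. The singular part of the distributional Hessian of $h_L$ is positive semi-definite. Hence $h_L-\beta|\cdot|$ is convex, that is, $\beta\BB$ is a summand. By the concavity of $\sqrt{\det}$, both inequalities hold everywhere for the averages of $h_{\vartheta L}$ against smooth probability densities on $\mathrm{SO}(3)$. These averages provide the required approximation.
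\end{proof}

Let $\mathcal K_1$ be the set of convex bodies with $\nu_3=1$. For $K\in\mathcal K_1$, write $R=\nu_1(K)$ and $\sigma=\nu_2(K)$. From $W(\vartheta K)\supseteq Z+\vartheta K$, (\ref{rot}), and (\ref{kin}), we recover the bound mentioned in the introduction,
\begin{equation}\label{common}
T(K,K,K)\geq3+18R\sigma+3\omega\sigma^3.
\end{equation}
By (\ref{common}) and Blaschke's selection theorem, $T(K,K,K)$ attains a minimum on $\mathcal K_1$. For fixed $K$, so does the functional
\[
\Phi(L)=T(K,K,L)+2\nu_1(L)+26\nu_2(L).
\]

\begin{theorem}\label{minim}
Let $K$ minimize $T(K,K,K)$ on $\mathcal K_1$ and let $L$ minimize $\Phi$ on $\mathcal K_1$. Then the following holds:
\begin{itemize}
\item[(i)] $R<1.096$, $\sigma<1.08$, and $2+6R\sigma<9.15$;
\item[(ii)] $\frac18\BB$ is a summand of $K$;
\item[(iii)] $L\in\mathcal C(\frac27,\frac25)$ and $\nu_1(L)<9$.
\end{itemize}
\end{theorem}

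\begin{proof}
We may assume that the origin is interior to $K$ and $L$. Put $\tau=T(K,K,K)\leq30$.

(i) By (\ref{common}), $18R\sigma+3\omega\sigma^3\leq27$. The three bounds follow by inserting $\sigma\geq\sqrt R$, $R\geq\sqrt\sigma$, and $\sigma^3\geq1$, respectively.

(ii) Let $\varphi\in C(\Sph^2)$, $K_t=[h_K-t\varphi]$, and $\mu=\mu(K,K;K)$. We apply Lemma \ref{var} in each of the three arguments and use the continuity of $\mu$. Together with the minimality of $K$, this gives
\[
\tau\,\nu_3(K_t)^2\leq T(K_t,K_t,K_t)\leq\tau-9t\int\varphi\,d\mu+o(t).
\]
By (\ref{alek}), $\mu\leq\frac23\tau s_2(K)\leq20s_2(K)$. If $\beta\BB$ is a summand of $K$, then Lemmas \ref{lower} and \ref{reg} therefore show that the ball of radius $q(\beta)/(10-q(\beta))$ is also a summand. For $\beta=0$ this radius is $\frac19$. For $\beta=\frac19$ it exceeds $\frac18$, because $q(\frac19)>\frac{10}9$.

(iii) Now let $\mu=\mu(K,K;L)$ and put
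\[
\bar\mu=3\mu+2s_0+52s_1(L),\qquad\Lambda=\int h_L\,d\bar\mu.
\]
For $\varphi\in C(\Sph^2)$, let $f=\big(\int\varphi\,ds_2(L)\big)h_L-\varphi$ and $L_t=[h_L+tf]$. By (\ref{alek}), a dilate of $L_t$ by a factor $1+o(t)$ belongs to $\mathcal K_1$. Since $\Phi(cL_t)\leq\max\{1,c^3\}\Phi(L_t)$, we conclude that $\Phi(L_t)\geq\Phi(L)-o(t)$. By Lemma \ref{var}, $\int f\,d\bar\mu\geq0$, and hence
\begin{equation}\label{EL}
\Lambda\,s_2(L)\geq3\mu+52s_1(L)+2s_0.
\end{equation}

To estimate $\Lambda$, let $W=W(L)$. Since $W\supseteq Z+L$,
\[
\int h_L\,ds_2(W)\leq\nu_3(W)-v(Z,W,W)\leq\nu_3(W)-v(Z,Z+L,Z+L).
\]
Integrating over all pairs by means of (\ref{rot}) and (\ref{kin}), we obtain
\[
\int h_L\,d\mu\leq T(K,K,L)-1-4\sigma\nu_1(L)-(2R+\omega\sigma^2)\nu_2(L).
\]
Moreover, $\Phi(L)\leq\Phi(K)\leq30+2R+26\sigma$. Thus, by (i),
\begin{align*}
\Lambda&\leq3\Phi(L)-3-(12\sigma+4)\nu_1(L)-(6R+3\omega\sigma^2+26)\nu_2(L)\\
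&\leq57+66\sigma-3\omega\sigma^2<122.
\end{align*}
If we omit $\mu$ in (\ref{EL}), then Lemma \ref{reg} already shows that $\frac18\BB$ is a summand of $L$. So Lemma \ref{lower} applies with $\beta=\frac18$. Since $6q(\frac18)>7.1$, we arrive at
\[
114.9\,s_2(L)\geq66.2\,s_1(L)+9.1\,s_0.
\]
This implies $s_2(L)\geq\frac47s_1(L)+(\frac4{25}-\frac4{49})s_0$, and Lemma \ref{reg} gives $L\in\mathcal C(\frac27,\frac25)$. Finally, $26\nu_2(L)\leq\Phi(L)<61$, so that $\nu_1(L)\leq\nu_2(L)^2<9$.
\end{proof}

\heading{Proof of the main result}

Two elementary estimates are still needed. The first bounds the diameter in terms of the mean width, and the second shows how the diameter controls the class to which $W(\BB)$ belongs.

\begin{lem}\label{diam}
If $K\in\mathcal K_1$ has diameter at least $2(1+t)$, where $t\geq0$, then
\[
\nu_1(K)-1\geq\frac{t^3(t+2)}{2(1+t)^3+1}.
\]
\end{lem}

\begin{proof}
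Let $H=1+t$ and let $h$ be the support function of $\frac12(K-K)$. Then $\int h\,ds_0=\nu_1(K)$, and $h(u)\geq H|u\cdot e|$ for some unit vector $e$. By the Brunn--Minkowski and Blaschke--Santal\'o inequalities, $\int h^{-3}ds_0\leq1$. Define $c\in(0,H]$ by $c^2=3H^2/(2H^3+1)$ and put $k(u)=\max\{c,H|u\cdot e|\}$. Since $|u\cdot e|$ is uniformly distributed on $[0,1]$,
\[
\int k\,ds_0=\frac{H^2+c^2}{2H},\qquad\int k^{-3}ds_0=\frac3{2Hc^2}-\frac1{2H^3}=1.
\]
The function $y+c^4y^{-3}/3$ decreases on $(0,c]$ and increases on $[c,\infty)$. Hence its value at $h(u)$ is at least its value at $k(u)$. Integration gives $\nu_1(K)\geq(H^2+c^2)/(2H)$, which is the assertion.
\end{proof}

\begin{lem}\label{angles}
Suppose that $K$ has diameter $D\geq2$ and the summand $\frac18\BB$, and let $F,G$ be an intersecting pair associated with $K_1=K$ and $K_2$.
\begin{itemize}
\item[(i)] If $K_2=\BB$, then $W(\BB)\in\mathcal A(0.98)$.
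\item[(ii)] If $K_2=K$, then $W(\BB)\in\mathcal A\big(9/(8D+1)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
We check (\ref{rimcond}) for $r=1$. Assume that $o\in Z$, and let $x\in\partial(F+\BB)\cap\partial(G+\BB)$ have the normals $u$ and $v$. Then $x\cdot u\geq1$.

(i) We have $x=y+2v$, where the center $y$ of $G$ satisfies $|y|\leq1$. Hence $u\cdot v\geq0$ and
\[
|\alpha_1u+\alpha_2v|\geq\sqrt{\alpha_1^2+\alpha_2^2}\geq\frac{18}{\sqrt{337}}\Big(\frac89\alpha_1+\frac12\alpha_2\Big),\qquad\frac{18}{\sqrt{337}}>0.98.
\]

(ii) Let $\beta=\frac18$ and $F=F'+\beta\BB$. Write $x=(1+s)u+y$ with $s\geq0$ and $y\perp u$. The point $x-(1+\beta)u$ belongs to $F'$, so its distance from $o\in F$ is at most $D-\beta$. Consequently,
\[
|y|^2\leq(D-\beta)^2-(s-\beta)^2\leq D(D-2\beta)+2\beta s\leq D(D-2\beta)(1+s)^2.
\]
Thus the angle between $x$ and $u$ is at most $\arctan\sqrt{D(D-2\beta)}$, and the same is true for $v$. Since $1+D(D-2\beta)\leq(D+\beta)^2$ for $D\geq2$, both $u$ and $v$ have inner product at least $1/(D+\beta)$ with $x/|x|$. Hence $|\alpha_1u+\alpha_2v|\geq(\alpha_1+\alpha_2)/(D+\beta)$, which is (\ref{rimcond}) with $\rho=(1+\beta)/(D+\beta)$.
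\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity, it suffices to show that every minimizer $K$ of $T(K,K,K)$ on $\mathcal K_1$ is a ball. Let $K$ and $L$ be as in Theorem \ref{minim} and write $R=1+a$ and $\sigma=1+b$.

\medskip

\emph{Step 1. A lower bound for $T(K,K,\BB)$.} By (\ref{KM2}),
\[
T(\BB,\BB,K)\geq30+6a+15b.
\]
We apply Corollary \ref{step} to the pair $K,\BB$ and the third body $K\in\mathcal C(\frac18,0)$. By Lemma \ref{angles} (i), we may take $\rho=0.98$, and then $\eta=0$. By (\ref{kin}), $\av{\nu_2(Z)}\geq2$ and $\av{\nu_1(Z)}\geq3.85$. Since $X$ lies in a ball of radius $2$, we have $\Delta\leq1$, and so $\av\Delta\leq2+3R+3\sigma<8.6$. By (\ref{mink}), $b\geq\sqrt R-1\geq a/2.05$. Hence $3(b-0.51a)\av\Delta\geq-0.6a$, and
\begin{equation}\label{KKB}
T(K,K,\BB)\geq T(K,\BB,\BB)+5.4a+11.5b\geq30+11.4a+26.5b.
\end{equation}

\emph{Step 2. The size of the error term.} By the isodiametric inequality, the diameter of $K$ is $2(1+t)$ for some $t\geq0$. The bound in Lemma \ref{diam} equals $0.099$ at $\frac34$, while $a<0.096$. Hence $t<\frac34$. For the pair $K,K$ and the third body $L$, Lemma \ref{angles} (ii) and Theorem \ref{minim} (iii) allow us to use Corollary \ref{step} with
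\[
\rho=\frac9{17+16t},\qquad\eta=\Big(\sqrt{\tfrac57\big(\tfrac57-\rho\big)}-\tfrac25\Big)_+^2.
\]
The arithmetic--geometric mean inequality gives $\rho\geq(25-16t)/49$, as well as $\sqrt{5y/7}\leq\frac45y+\frac{25}{112}$ for $y\geq0$. Therefore,
\[
\sqrt{\tfrac57\big(\tfrac57-\rho\big)}-\frac25\leq\frac{64}{245}t-\frac{53}{3920}\leq\frac4{15}\Big(t-\frac1{20}\Big).
\]
In particular, $\eta<0.04$. Moreover, if $\frac1{20}\leq t\leq\frac34$, then
\begin{align*}
\tfrac{13}2t^3(t+2)&-\big(t-\tfrac1{20}\big)^2\big(2(1+t)^3+1\big)\\
&=-2t^5+0.7t^4+7.595t^3-2.415t^2+0.285t-0.0075\\
&\geq6.995t^3-2.415t^2+0.285t-0.0075>0,
\end{align*}
because the cubic is positive at $\frac1{20}$ and its derivative has negative discriminant. By Lemma \ref{diam}, it follows that $(t-\frac1{20})_+^2\leq\frac{13}2a$, that is,
\begin{equation}\label{etabound}
\eta\leq\frac{104}{225}\,a.
\end{equation}

\emph{Step 3. A lower bound for $\Phi(L)$.} For the pair $K,K$, formulas (\ref{kin}) and Theorem \ref{minim} (i) give $\av1<9.15$, $\av{\nu_2(Z)}\geq2$, and $\av{\nu_1(Z)}\geq3.85$. Since $X\subseteq F+\BB$, we have $\nu_1(X)\leq R+1$. Thus
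\[
\av{\nu_1(X)}<19.2\qquad\text{and}\qquad\av\Delta\leq R\av1-3.85<6.2.
\]
Write $\nu_1(L)=1+a'$ and $\nu_2(L)=1+b'$. Since $\eta\av1<0.4$, Corollary \ref{step} yields
\[
\Phi(L)\geq28+T(K,K,\BB)-19.2\,\eta+\big(7.6a'+37.5b'-18.6(a'-b')_+\big).
\]
By (\ref{mink}) and $\nu_1(L)<9$, we have $b'\geq a'/4$. Hence the expression in parentheses is non-negative, and
\begin{equation}\label{PhiL}
\Phi(L)\geq28+T(K,K,\BB)-19.2\,\eta.
\end{equation}

\emph{Step 4. Conclusion.} By the choice of $L$, we have $T(K,K,K)+28+2a+26b=\Phi(K)\geq\Phi(L)$. Combining this with (\ref{PhiL}), (\ref{KKB}), and (\ref{etabound}), we obtain
\[
30\geq T(K,K,K)\geq30+9.4a+0.5b-19.2\cdot\frac{104}{225}\,a\geq30+\frac a2.
\]
Thus $a=0$, and $K$ is a ball by the equality case of Urysohn's inequality.
\end{proof}

Let us finally point out what is not proved here. Inequality (\ref{KM}) remains open when at most one of the three bodies is a ball. We also do not know whether balls minimize $B_3$ in dimensions $n\geq4$. Lemma \ref{morse} and its proof are valid there, but the constants in Sections 5 and 6 are specific to $\RR^3$.

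\end{document}
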